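\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imag}{\mathrm{Im}\,}

\begin{document}

\title{\textbf{On the Lifetime of the $Z$-boson and Other Relativistic
Resonances in Hilbert Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohm and Harshman derived the relation $\tau=\hbar/\Gamma_R$, with
$\sqrt{s_R}=M_R-i\Gamma_R/2$, for Gamow vectors by adding a Hardy space
hypothesis to quantum theory. We prove it without that hypothesis for
normalizable states, with the background included and with an explicit error,
and we prove the converse. If the beam has probability $\eps^2$ of arriving
after $t=0$, the outgoing wave at $t>0$ differs from a Gamow wave by
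$O(\eps^{\alpha/\pi})$. Here $\alpha$ is the angle up to which the background
continues boundedly into the second sheet. Conversely, such an estimate forces
the continuation, so the exponent is optimal. We also find the best possible
preparation in closed form and treat poles that are not isolated. For the
$Z$-boson lineshape with any background of order one, analytic in a half disc,
an explicit state has $|\Gamma_R\tau/\hbar-1|<3\times10^{-7}$. This separates
$\Gamma_R$ from the other widths in use.
\end{abstract}

\section{Introduction}

A relativistic resonance is observed in two ways. Its lineshape determines a
complex pole position $s_R$, and the counting rate of its decay products
determines a lifetime $\tau$. Bohm and Harshman~\cite{BH} used the second to
decide how $s_R$ should be split into a mass and a width. They concluded that
(with $\hbar=1$)
\begin{equation}\label{claim}
\sqrt{s_R}=M_R-i\Gamma_R/2,\qquad \tau=1/\Gamma_R .
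\end{equation}
Their derivation, developed further in~\cite{BKW,BS}, postulates that states
and observables belong to two different Hardy class spaces. The exponential law
is then exact for a Gamow ket. A prepared state is a Gamow ket plus a
background vector, and the size of the latter is not estimated in~\cite{BH}.
Willenbrock~\cite{W} has obtained (\ref{claim}) from the pole term of the
Fourier transformed propagator, also without a bound on the cut contributions.

Such a bound is needed. A mass spectrum that is bounded below excludes exactly
exponential decay~\cite{Khalfin}. For the $Z$-boson the competing widths differ
by only $10^{-4}$ to $5\times10^{-4}$ of their value, whereas the part of a
Lorentzian lying at negative mass already has weight $4\times10^{-3}$.

The closest results in Hilbert space come from Lax--Phillips theory~\cite{LP}.
There poles and decay constants correspond exactly, but the spectrum must be
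the whole real line. Baumg\"artel~\cite{Baum} constructed decay semigroups for
semibounded Hamiltonians whose $S$-matrix is meromorphic in the cut plane.
Strauss, Horwitz and Volovick~\cite{SHV} assigned to a pole the Breit--Wigner
wave function cut off at threshold, and bounded the background in its survival
amplitude. Strauss~\cite{Strauss} obtained from a pole an approximate
eigenvector of an approximate Lax--Phillips semigroup. Exponential laws with
small remainders are also known for Schr\"odinger operators at weak coupling or
in the semiclassical limit~\cite{Hunziker,BZ}. These results for semibounded
spectra all start from analyticity.

In the other direction, strict causality implies analyticity~\cite{Toll}, but
the argument needs wave packets with a sharp front, which do not exist at
positive energy~\cite{vK,Mizera}. Macrocausality~\cite{IS} replaces the sharp
front by exponential fall-off and gives analyticity near the physical region.

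We replace the Hardy hypothesis by a number that every state possesses: the
probability $\eps^2$ that the beam arrives after $t=0$. This leads to the
following results, which to our knowledge are new.
\begin{enumerate}
\item The exponential law holds for \emph{every} in-state, with an error
bounded by a power of $\eps$. The best power equals the angular depth of the
analytic continuation divided by $\pi$. In particular, the exponential law
\emph{implies} the second sheet pole, for an amplitude that is only assumed
bounded and measurable (Theorem~\ref{main} and its Corollary).
\item At a given number of delayed counts there is a sharp limit to the
accuracy of the exponential law. It is exponentially small in $M_R/\Gamma_R$,
and the optimal states are explicit (Lemma~\ref{extremal},
Theorems~\ref{floor} and~\ref{yield}).
\item The lifetime remains $1/\Gamma_R$ when a cut ends at the pole, or when
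the pole is replaced by an algebraic branch point (Theorems~\ref{yield}
and~\ref{branch}).
\end{enumerate}

\section{Lineshape Parameters and the Domain of Analyticity}

Let $m=\sqrt s$ and fix a window $I=(m_1,m_2)$ of physical masses, with
$m_2\le\infty$. In a given partial wave, in- and out-states are functions
$f\in L^2(I,dm;\hh)$. The space $\hh$ carries the four-velocity $v$, the spin
component and a finite channel index. By Poincar\'e invariance the scattering
acts as $\phi(m)\mapsto a(m)\phi(m)$, where $a(m)$ is a matrix in the channel
index. It may be the partial $S$-matrix, a block of it, or the transition
amplitude. \emph{Unless more is stated, we assume only that $a$ is bounded and
measurable.}

The function
\begin{equation}
u(m)=\log\frac{m-m_1}{m_2-m}\qquad
\bigl(u(m)=\log(m-m_1)\ \text{ if } m_2=\infty\bigr)
\end{equation}
maps $I$ onto $\mathbb R$ and the lower half plane onto $-\pi<\Imag u<0$. For
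$0<\alpha\le\pi$ let
\begin{equation}
\Omega_\alpha=\{m:\ -\alpha<\Imag u(m)<0\}.
\end{equation}
This is the convex lens between $I$ and the circular arc that meets $I$ at the
angle $\alpha$. It is a half disc for $\alpha=\pi/2$ and bounded $I$, and a
sector if $m_2=\infty$. We write $A\in H^\infty(\Omega_\alpha)$ if $A$ is,
almost everywhere on $I$, the boundary value of a bounded holomorphic matrix
function on $\Omega_\alpha$. The supremum of its operator norm there is
$\|A\|_\alpha$. Since the continuation goes downward from the physical values,
$\Omega_\alpha$ lies on the unphysical sheet adjacent to $I$.

To a point $w=M-i\Gamma/2$ with $\Gamma>0$ we attach
\begin{equation}
u_w=u(w),\qquad \theta=-\Imag u_w,\qquad \nu=\frac{\theta}{\pi},\qquad
B_w(m)=\frac{m-w}{m-\bar w}.
\end{equation}
The window subtends the angle $\pi-\theta$ at $w$. Hence $\nu$ is the weight
outside $I$ of the normalized Lorentzian with center $M$ and width $\Gamma$.
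For $M\in I$,
\begin{equation}\label{theta}
\theta=\arctan\frac{\Gamma}{2(M-m_1)}+\arctan\frac{\Gamma}{2(m_2-M)} .
\end{equation}
For $\alpha>\theta$, the statement $B_wa\in H^\infty(\Omega_\alpha)$ is
equivalent to the usual form of a resonant amplitude,
\begin{equation}\label{polebg}
a(m)=\frac{R}{m-w}+b(m),
\end{equation}
with a background $b\in H^\infty(\Omega_\alpha)$.

Both relativistic Breit--Wigner amplitudes compared in~\cite{BH} are of this
type. Up to a constant branching factor, the one with running width is
\begin{equation}\label{aZ}
a_Z=\frac{-2i\gamma s}{s-M_Z^2+i\gamma s}
=\frac{-2i\gamma}{1+i\gamma}
\Bigl[\frac{w}{2(m-w)}+1-\frac{w}{2(m+w)}\Bigr],
\end{equation}
where $\gamma=\Gamma_Z/M_Z$ and $w^2=s_R=M_Z^2/(1+i\gamma)$. Its residue
satisfies $|R|/\Gamma_R=M_R/|w|$. Three widths are read off from this one
function: $\Gamma_Z$, $\Gamma_R$, and the $\Gamma_\rho$ defined by
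$s_R=M_\rho^2-iM_\rho\Gamma_\rho$. The lineshape does not choose among them.

\section{Lifetime Parameter and Delayed Counts}

As in~\cite{BH}, time means proper time, the variable conjugate to $m$ at fixed
$v$. Extend $f$ by zero outside $I$ and put
\begin{equation}\label{time}
\hat f(t)=\frac1{\sqrt{2\pi}}\int f(m)e^{-imt}\,dm,\qquad
Lf=\hat f\big|_{t>0}\in L^2(0,\infty;\hh).
\end{equation}
Then $\|\hat f(t)\|^2$ is the probability density of the canonical time
observable~\cite{Kijowski,Hall}, and we take it as the counting
rate.\footnote{Covariant time observables are not unique~\cite{HMM}. A detector
with a mass-dependent response $d(m)$, or another phase convention for the
out-states, replaces $a$ by $da$. This leaves the pole unchanged if
$d\in H^\infty(\Omega_\alpha)$ and $d(w)R\neq0$.} The \emph{Gamow waves} are
the functions $g_w\xi$, with $\xi\in\hh$ and $g_w(t)=\sqrt\Gamma\,e^{-iwt}$ for
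$t>0$.

For a normalized in-state $\phi$ we define
\begin{equation}\label{defs}
\begin{aligned}
\eps&=\|L\phi\|, & N&=\|La\phi\|^2,\\
D&=\min_{\xi\in\hh}\|La\phi-g_w\xi\|,\qquad & \delta&=D/\sqrt N .
\end{aligned}
\end{equation}
The first number measures how well the beam is switched off at $t=0$. The
\emph{yield} $N$ is the probability of a count after $t=0$. The last two are
the absolute and relative deviations of the delayed wave from a Gamow wave.

The number $\delta$ is the sine of the angle between $La\phi$ and the nearest
Gamow wave, and hence the trace distance of the two normalized states. Every
probability for the delayed events therefore agrees with its Gamow value to
within $\delta$. In particular,
\begin{equation}\label{law}
\sup_{T\ge0}\ \bigl|\mathrm{Prob}(t>T\mid t>0)-e^{-\Gamma T}\bigr|\le\delta .
\end{equation}
We define the lifetime $\tau$ as the time at which this conditional probability
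equals $1/e$. By (\ref{law}),
\begin{equation}\label{tau}
|\Gamma\tau-1|\le-\log(1-e\delta)\le3\delta\qquad\text{if }\delta\le1/20 .
\end{equation}

A bound on $D$ holds in all frames at once. A Poincar\'e transformation acts as
$U(\Lambda,x)=e^{-im\,v\cdot x}W(\Lambda)$, where the unitary $W(\Lambda)$ on
$\hh$ does not depend on $m$. For $x$ in the closed forward cone we have
$v\cdot x\geq0$. Then $LUf$ is obtained from $Lf$ by applying $W(\Lambda)$ and
replacing $t$ by $t+v\cdot x$. This operation is a contraction (compare the
intertwining relation in~\cite{Strauss}). With the minimizing $\xi$ of
(\ref{defs}) it follows that
\begin{equation}\label{poincare}
\bigl\|LU(\Lambda,x)a\phi-g_w\,e^{-iw\,v\cdot x}W(\Lambda)\xi\bigr\|\le D .
\end{equation}
This is the semigroup transformation law of the relativistic Gamow
vectors~\cite{BH,BKW}, with an error that is uniform in $\Lambda$ and $x$.

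States need not be strictly confined to the window. A component $\phi'$ outside
$I$ changes $L\phi$ by at most $\|\phi'\|$, and $La\phi$ by at most
$\|\phi'\|\sup\|a\|$.

\section{Relating the Pole to the Exponential Law}

We allow several resonances at once. Let $w_1,\dots,w_n$ be points of the lower
half plane, repetitions permitted, and put $B=\prod_iB_{w_i}$. Let $\mathcal G$
be the span of the waves $t^{l-1}e^{-iw_it}\xi$, with $l$ running from $1$ to
the multiplicity of $w_i$. In this section $D$ is the distance of $La\phi$ from
$\mathcal G$. For $n=1$ this is (\ref{defs}). For $n=0$ we have $B=1$ and
$D=\sqrt N$.

Two known tools are needed. The first is the model space decomposition of
Lax--Phillips theory, which is also the basis of~\cite{SHV}.

\begin{lemma}\label{model}
For $f\in L^2(I;\hh)$ we have $\mathrm{dist}(Lf,\mathcal G)=\|LBf\|$. For a
single point $w$, the projection of $LB_w^{-1}f$ on $\mathcal G$ is $g_wc(f)$,
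where
\begin{equation}\label{cdef}
c(f)=-i\sqrt{\frac{\Gamma}{2\pi}}\int_I\frac{f(m)}{m-w}\,dm ,
\end{equation}
and the orthogonal remainder has norm $\|Lf\|$.
\end{lemma}

\begin{proof}
Let $\Pi$ project $L^2(\mathbb R;\hh)$ on the functions with $\hat f(t)=0$ for
$t<0$. These form the Hardy space $H^2$ of the upper half plane, and
$\|Lf\|=\|\Pi f\|$. The function $B^{-1}$ is a Blaschke product of that half
plane with zeros $\bar w_i$. So $B^{-1}H^2$ consists of the elements of $H^2$
that vanish at these points with the given multiplicities. By Cauchy's formula
its orthogonal complement in $H^2$ is spanned by the functions
$(m-w_i)^{-l}\xi$, whose transforms span $\mathcal G$. Since $|B|=1$ on
$\mathbb R$, the projection on $B^{-1}H^2$ is $B^{-1}\Pi B$. This proves the
first statement.

For one point, $g_w$ is the transform of the unit vector
$e_w=i\sqrt{\Gamma/2\pi}\,(m-w)^{-1}$, and
$\int\overline{e_w}\,B_w^{-1}f\,dm=c(f)$. The first statement, applied to
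$B_w^{-1}f$, gives the norm of the remainder.
\end{proof}

The second tool is the diagonalization of the finite Hilbert
transform~\cite{KP}. On the half line it is the spectral resolution of the
Lyapunov operator of~\cite{SSMH}. Define a unitary map $f\mapsto F$ by
\begin{equation}\label{mellin}
\tilde f(u)=\Bigl(\frac{dm}{du}\Bigr)^{1/2}f(m(u)),\qquad
F(k)=\frac1{\sqrt{2\pi}}\int\tilde f(u)e^{-iku}\,du .
\end{equation}
We call $F$ the $k$-transform of $f$. The following formulas are derived in the
Appendix.

\begin{lemma}\label{diag}
Let $\lambda(k)=(1+e^{-2\pi k})^{-1}$. With a constant phase $\zeta$,
\begin{align}
\|Lf\|^2&=\int\lambda(k)\,\|F(k)\|^2\,dk,\label{diagL}\\
c(f)&=\zeta\sqrt{2\sin\theta}\int\frac{e^{iku_w}}{1+e^{2\pi k}}\,F(k)\,dk .
\label{diagc}
\end{align}
\end{lemma}

Since $\lambda>0$, no state has $\eps=0$. However, the phase $e^{-iKu(m)}$
replaces $F(k)$ by $F(k+K)$. It makes $\eps$ arbitrarily small as $K\to\infty$
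without changing the mass distribution.

We also use the Paley--Wiener theorem for a strip~\cite{PW}. Both $F$ and
$e^{\alpha k}F$ are square integrable if and only if $\tilde f$ is the boundary
value of a function holomorphic in $-\alpha<\Imag u<0$ with uniformly bounded
$L^2$ norms on horizontal lines. We call this class $H^2_\alpha$. The transform
of such a function on the line $\Imag u=-y$ is $e^{yk}F$, for
$0\le y\le\alpha$, and the function is the Poisson integral of its values on
the two edges.

\begin{theorem}\label{main}
Let $a$ be bounded and measurable on $I$, and let $0<\alpha\le\pi$.

(a) If $Ba\in H^\infty(\Omega_\alpha)$, then every normalized
$\phi\in L^2(I;\hh)$ satisfies
\begin{equation}\label{mainineq}
D\le\sqrt2\,\|Ba\|_\alpha\ \eps^{\alpha/\pi}.
\end{equation}

(b) If $D\le C\eps^{\alpha/\pi}$ for some $C$ and all normalized
$\phi\in L^2(I;\hh)$, then $Ba\in H^\infty(\Omega_\beta)$ for every
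$\beta<\alpha$.
\end{theorem}

\begin{proof}
Put $A=Ba$ and $\sigma=\alpha/\pi$. By Lemma~\ref{model}, $D=\|LA\phi\|$.

(a) We interpolate between two weights, in the manner of~\cite{SW}. Let $F$ and
$G$ be the $k$-transforms of $\phi$ and $A\phi$. Put $z=e^{2\alpha k}$ and
$\omega=z/(1+z)$. Split $F$ into $F_0=\omega F$ and $F_1=(1-\omega)F$, and let
$G=G_0+G_1$ be the corresponding images under $A$.

The bound on the real axis gives $\|G_0\|\le\|A\|_\alpha\|F_0\|$. The function
with transform $F_1$ lies in $H^2_\alpha$, and hence so does its product with
$A$. The lower edge of the strip then gives
$\|z^{1/2}G_1\|\le\|A\|_\alpha\|z^{1/2}F_1\|$. For each $k$ we have
\[
\omega\|G\|^2\le\|G_0\|^2+z\|G_1\|^2,\qquad
\|F_0\|^2+z\|F_1\|^2=\omega\|F\|^2 ,
\]
the first by the Cauchy--Schwarz inequality. Therefore
$\int\omega\|G\|^2\le\|A\|_\alpha^2\int\omega\|F\|^2$.

Next, $\lambda\le2\omega$, because $\lambda\le\omega$ for $k\le0$ and
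$\omega\ge1/2$ for $k\ge0$. Also $\omega\le\lambda^\sigma$, because
$(1+x)^\sigma\le1+x^\sigma$ for $x\geq 0$. With (\ref{diagL}) and H\"older's
inequality,
\[
D^2=\int\lambda\|G\|^2\le2\|A\|_\alpha^2\int\lambda^\sigma\|F\|^2
\le2\|A\|_\alpha^2\,\eps^{2\sigma}.
\]

(b) By taking matrix elements we may assume that $A$ is scalar. We test the
hypothesis on the states
\begin{equation}\label{gauss}
\tilde\phi(u)=e^{-iKu}\chi_x(u),\qquad
\chi_x(u)=\pi^{-1/4}e^{-(u-x)^2/2},\qquad x\in\mathbb R .
\end{equation}
Since $\lambda\le e^{2\pi k}$, they satisfy
\begin{equation}\label{gausseps}
\eps^2\le\pi^{-1/2}\int e^{2\pi k-(k+K)^2}dk=e^{\pi^2-2\pi K}.
\end{equation}
Let $G_x$ be the Fourier transform of $A\chi_x$. Then
\[
\frac12\int_K^\infty|G_x|^2dk\le\int\lambda(k-K)|G_x(k)|^2dk=D^2
\le C^2e^{\pi^2}e^{-2\alpha K}.
\]
Also $\|G_x\|\le\sup_I|A|$. Summing over unit intervals in $k$ gives, for
$\beta<\alpha$,
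\begin{equation}\label{weighted}
\sup_x\int(1+e^{2\beta k})\,|G_x(k)|^2\,dk<\infty .
\end{equation}
Thus $A\chi_x$ is the boundary value of some $h_x\in H^2_\beta$. The functions
$\chi_{x'}h_x$ and $\chi_xh_{x'}$ lie in $H^2_\beta$ and agree on the real
axis, so they are equal. Hence $h_x/\chi_x$ is a holomorphic continuation of
$A$ that does not depend on $x$.

It remains to bound this continuation. Let $0<\beta'<\beta$. On the line
$\Imag u=-\beta'$ we have $|h_x|\le(2\pi)^{-1/2}\int e^{\beta'k}|G_x|\,dk$. This
is bounded uniformly in $x$, by (\ref{weighted}) and the Cauchy--Schwarz
inequality. On the real axis $|h_x|\le\sup_I|A|$. The Poisson formula then
bounds $h_x$ between the two lines, uniformly in $x$. At the point $u=x-iy$ we
have $|\chi_x(u)|\ge\pi^{-1/4}$, so $A$ is bounded on $\Omega_{\beta'}$. Since
$\beta'<\alpha$ can be chosen freely, (b) follows.
\end{proof}

The supremum of the admissible exponents of $\eps$ is therefore exactly $1/\pi$
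times the supremum of the angles $\alpha$ with
$Ba\in H^\infty(\Omega_\alpha)$. For $n=2$, part (a) bounds the error of the
two-state description of interfering resonances, which is obtained in~\cite{BH}
by dropping the background.

We can now define mass and width with no reference to analytic continuation.
Call $w$ a \emph{decay constant} of $a$ in the window $I$ if there are
$0<\sigma'<\sigma\le1$ such that $D/\eps^{\sigma}$ is bounded over all
normalized in-states, while $\sqrt N/\eps^{\sigma'}$ is unbounded. Here $D$
refers to the single point $w$. In words, as the beam is switched off more
sharply, the deviation from $e^{-iwt}$ disappears with a higher power than the
delayed signal itself.

\begin{corollary}
The point $w$ is a decay constant of $a$ if and only if (\ref{polebg}) holds
with $R\ne0$ and $b\in H^\infty(\Omega_\alpha)$ for some $\alpha>\theta$. A
given window has at most one decay constant.
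\end{corollary}

\begin{proof}
Assume (\ref{polebg}) and choose $\nu<\sigma'<\sigma=\alpha/\pi$. Part (a)
bounds $D/\eps^\sigma$. If $\sqrt N/\eps^{\sigma'}$ were bounded, part (b) with
$n=0$ would make $a$ holomorphic at $w$, contrary to $R\neq0$.

Conversely, let $w$ be a decay constant and choose
$\pi\sigma'<\alpha<\pi\sigma$. Part (b) gives
$B_wa\in H^\infty(\Omega_\alpha)$. Suppose that $w\notin\Omega_\alpha$, or that
$B_wa$ vanishes at $w$. In either case $a$ is bounded on $\Omega_{\pi\sigma'}$.
Part (a) with $n=0$ then bounds $\sqrt N/\eps^{\sigma'}$, which is excluded. So
$a$ has a simple pole at $w\in\Omega_\alpha$.

Finally, two decay constants would both be poles in the larger of their two
lenses, and that lens contains only one pole.
\end{proof}

\section{Optimal Preparation and Non-isolated Singularities}

Making $\eps$ small also lowers the yield, and (\ref{tau}) involves the ratio
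$D/\sqrt N$. We now determine this cost exactly. Extremal problems of the
following kind, with exponents given by a harmonic measure, are familiar from
approximation and extrapolation in Hardy spaces~\cite{BGLP,GH}. If all real
frequencies were available, the best pulse would be the time reverse of the
decay signal~\cite{SAL}. For a physical spectrum it turns out to be the same
pulse, cut to the window and given a logarithmic phase:
\begin{equation}\label{phiK}
\phi_K(m)=\sqrt{\frac{\Gamma}{2\pi(1-\nu)}}\;\frac{e^{-iKu(m)}}{m-\bar w}\;\xi,
\qquad m\in I,\quad\|\xi\|=1 .
\end{equation}
This state is normalized, and its mass distribution on $I$ is Lorentzian for
every $K$.

\begin{lemma}\label{extremal}
Let $K>0$ and $X=e^{2\pi K}$. The numbers $\eps_K=\|L\phi_K\|$ and
$c_K=\|c(\phi_K)\|$ are given by
\begin{equation}\label{closed}
\eps_K^2=\frac{\nu(X-1)-(X^\nu-1)}{(1-\nu)(X-1)^2},\qquad
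c_K^2=\frac{\sinh^2\bigl((\pi-\theta)K\bigr)}{(1-\nu)\sinh^2(\pi K)} .
\end{equation}
The state $\phi_K$ maximizes $\|c(f)\|$ subject to $\|f\|\le1$ and
$\|Lf\|\le\eps_K$. For all $f$ with $\|f\|\le1$,
\begin{equation}\label{twoconst}
\|c(f)\|^2\le\kappa\,\|Lf\|^{2\nu},\qquad
\kappa=\nu^{-\nu}(1-\nu)^{-(1-\nu)} ,
\end{equation}
and $c_K^2/(\kappa\,\eps_K^{2\nu})\to1$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Put $y=e^{2\pi k}$, so that $|e^{iku_w}|^2=y^\nu$. Apply the Cauchy--Schwarz
inequality to (\ref{diagc}) with the weight $1+(X-1)\lambda=(1+Xy)/(1+y)$. This
gives
\begin{equation}\label{cs}
\|c(f)\|^2\le J\,\bigl(\|f\|^2+(X-1)\|Lf\|^2\bigr),
\end{equation}
where
\[
J=\frac{\sin\theta}{\pi}\int_0^\infty\frac{y^{\nu-1}\,dy}{(1+y)(1+Xy)}
=\frac{X^{1-\nu}-1}{X-1}.
\]
The integral follows from partial fractions and
$\int_0^\infty y^{\nu-1}(1+y)^{-1}dy=\pi/\sin\pi\nu$. Equality holds in
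(\ref{cs}) when $F$ is a multiple of $\overline{e^{iku_w}}\,\xi/(1+Xy)$.

By (\ref{cdef}), $\sqrt{1-\nu}\,\phi_0$ represents the functional
$f\mapsto\langle\xi,c(f)\rangle$ up to a phase. Its $k$-transform can therefore
be read off from (\ref{diagc}). After the shift $k\to k+K$, the transform of
$\phi_K$ is, up to a phase,
\[
\sqrt{\frac{2\sin\theta}{1-\nu}}\;X^{\nu/2}\,
\frac{\overline{e^{iku_w}}}{1+Xy}\;\xi .
\]
So $\phi_K$ gives equality in (\ref{cs}), which proves that it is a maximizer.
Inserting its transform in (\ref{diagc}) gives $c_K^2=X^\nu J^2/(1-\nu)$.
Equality in (\ref{cs}) then reads $1+(X-1)\eps_K^2=X^\nu J/(1-\nu)$. These two
relations are (\ref{closed}).

For (\ref{twoconst}) let $f\neq0$ and choose $X=\nu/((1-\nu)\|Lf\|^2)$. The
right side of (\ref{twoconst}) is then $X^{-\nu}/(1-\nu)$. If $X>1$, the claim
follows from (\ref{cs}) and $J\le X^{-\nu}$. If $X\le1$, it follows from
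$\|c(f)\|\le1$. The limit holds because $\eps_K^2\sim\nu/((1-\nu)X)$ and
$c_K^2\sim X^{-\nu}/(1-\nu)$.
\end{proof}

Thus $\eps_K$ falls like $e^{-\pi K}$, while the resonant signal $c_K$ falls
only like $e^{-\theta K}$. No dynamics can improve on this ratio of exponents.

\begin{theorem}\label{floor}
If $\|a(m)\|\le1$, then for every $w$ and every normalized in-state
\begin{equation}\label{floorineq}
N\le D^2+\kappa\,D^{2\nu}.
\end{equation}
For $a=B_w^{-1}$ and $\phi=\phi_K$, the ratio of the two sides tends to $1$ as
$K\to\infty$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{model} to $f=B_wa\phi$. It gives $\|Lf\|=D$ and
$N=\|c(f)\|^2+D^2$. Now use (\ref{twoconst}). In the special case $f=\phi_K$,
and the limit is that of Lemma~\ref{extremal}.
\end{proof}

This is a sharp form, for counting rates, of the impossibility of exact
exponential decay. For $I=(0,\infty)$ we have $\nu\approx\Gamma/2\pi M$. At a
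fixed yield $N<1$ the smallest deviation is therefore roughly
$N^{\pi M/\Gamma}$. For comparison, the cut-off Breit--Wigner state
of~\cite{SHV} is the out-state $B_w^{-1}\phi_0$. The limit $K\to0$ of
(\ref{closed}) gives it $D=\sqrt{\nu/2}$, which is about $0.05$ for the
$Z$-boson.

Next we show that any efficient preparation produces the exponential law. This
does not require the pole to be isolated, which matters because massless
particles produce cuts that end at the pole~\cite{W}.

\begin{theorem}\label{yield}
Let $a$ have the form (\ref{polebg}) with $R\ne0$, and assume one of the
following:

(i) $b\in H^\infty(\Omega_\alpha)$ for some $\alpha>\theta$;

(ii) $I$ is bounded, and $b$ is holomorphic in $\Omega_\theta$ and continuous
on its closure.

\noindent Then the supremum of the yield over normalized states with
$\|L\phi\|\le\eps$ is
\begin{equation}\label{Nmax}
N_{\max}(\eps)=\frac{\|R\|^2}{\Gamma^2}\,\kappa\,\eps^{2\nu}\,(1+o(1)),
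\qquad\eps\to0 .
\end{equation}
Every sequence of states with $\eps\to0$ whose yield stays above a fixed
positive fraction of $N_{\max}(\eps)$ has $\delta\to0$ and $\tau\to1/\Gamma$.
In case (i), $\delta=O(\eps^{(\alpha-\theta)/\pi})$.
\end{theorem}

\begin{proof}
Put $Q=iR/\Gamma$, so that $R/(m-w)=Q(B_w^{-1}-1)$. By Lemma~\ref{model},
\begin{equation}\label{explicit}
D\le\|La\phi-g_wQc(\phi)\|\le2\|Q\|\,\eps+\|Lb\phi\| .
\end{equation}
In case (i), Theorem~\ref{main}(a) with $n=0$ gives
\begin{equation}\label{bg}
\|Lb\phi\|\le\sqrt2\,\|b\|_\alpha\,\eps^{\alpha/\pi}.
\end{equation}
In case (ii) the closure of $\Omega_\theta$ is compact and convex. For each
$\eta>0$, Mergelyan's theorem provides a polynomial $b_1$ with
$\|b-b_1\|_\theta\le\eta$. Fix $\alpha\in(\theta,\pi)$, so that $\Omega_\alpha$
is bounded. Two applications of Theorem~\ref{main}(a) give
\[
\|Lb\phi\|\le\sqrt2\,\eta\,\eps^\nu+\sqrt2\,\|b_1\|_\alpha\,\eps^{\alpha/\pi}.
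\]
In both cases the right side of (\ref{explicit}) is $o(\eps^\nu)$, uniformly in
$\phi$. Hence $\sqrt N=\|Qc(\phi)\|+o(\eps^\nu)$.

The upper bound in (\ref{Nmax}) now follows from (\ref{twoconst}). For the
lower bound take $\phi_K$ with $\|Q\xi\|=\|Q\|$. Since $\eps_K$ is continuous
and tends to zero, it takes every small positive value. The statements about
$\delta$ and $\tau$ follow on dividing (\ref{explicit}) by $\sqrt N$ and using
(\ref{tau}).
\end{proof}

The lifetime keeps its meaning even when there is no residue from which a Gamow
ket could be formed.

\begin{theorem}\label{branch}
Let $a=[-i(u-u_w)]^{-p}\,h+b$ be scalar, with $p>0$ and the principal branch of
the power. Assume $h,b\in H^\infty(\Omega_\alpha)$, $\alpha>\theta$ and
$h(w)\neq0$. Then the states (\ref{gauss}) with $x=0$ have $\delta=O(1/K)$ as
$K\to\infty$.
\end{theorem}

\begin{proof}
Fix $\beta\in(\theta,\alpha)$, and let $H$ be the Fourier transform of
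$h\chi_0$. Shifting the contour gives $|H(k)|\le C\min(1,e^{-\beta k})$, and
the same bound holds for the transform of $b\chi_0$. So
$E(k)=e^{iku_w}H(k)$ decays exponentially in both directions. By Fourier
inversion, $\int E\,dk=\sqrt{2\pi}\,h(w)\chi_0(u_w)\ne0$.

For real $u$ the real part of $-i(u-u_w)$ is $\theta>0$. Euler's integral
therefore gives
$[-i(u-u_w)]^{-p}=C_p\int_0^\infty r^{p-1}e^{ir(u-u_w)}dr$ with $C_p>0$. As
$k\to+\infty$, the transform $G$ of $a\chi_0$ satisfies
\begin{align*}
e^{iku_w}G(k)&=C_p\int_0^\infty r^{p-1}E(k-r)\,dr+O(e^{-(\beta-\theta)k})\\
&=C_p\,k^{p-1}\int E\,dk'+O(k^{p-2}).
\end{align*}
In the last step we used $r^{p-1}=k^{p-1}+O(k^{p-2}|k-r|)$ for $|k-r|<k/2$. The
remaining range contributes an exponentially small amount.

For $B_wa$ the function $h$ is replaced by $B_wh$, which vanishes at $w$. The
corresponding transform $G_B$ is thus $O(k^{p-2}e^{-\theta k})$. Since
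$0<\theta<\pi$ and $\lambda(k)\le\min(1,e^{2\pi k})$, we obtain for large $K$
\begin{align*}
D^2&=\int\lambda(k-K)|G_B(k)|^2dk=O(K^{2p-4}e^{-2\theta K}),\\
N&\ge\frac12\int_K^{K+1}|G(k)|^2dk\ge C'K^{2p-2}e^{-2\theta K},
\end{align*}
with $C'>0$. The ratio is $\delta^2=O(K^{-2})$.
\end{proof}

\section{Summary and Conclusion}

Within ordinary quantum theory, a simple pole at $s_R$ over a bounded analytic
background is equivalent to the decay law $e^{-i\sqrt{s_R}\,t}$ for the delayed
wave, in the sense of the Corollary. The Gamow vector describes the limit
$\eps\to0$ of an efficient beam that is switched off ever more sharply. The
restriction to $t\geq0$, and to the forward cone in (\ref{poincare}), comes
from selecting the delayed counts and needs no time asymmetric postulate.

For the $Z$-boson, $M_Z=91.1876$~GeV and $\Gamma_Z=2.4952$~GeV~\cite{PDG} give
the known values $M_R=91.1620$~GeV and $\Gamma_R=2.4940$~GeV~\cite{WV,BH,W}.
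The other two widths differ from $\Gamma_R$ by
\begin{equation}\label{rivals}
\Gamma_\rho/\Gamma_R-1=9.4\times10^{-5},\qquad
\Gamma_Z/\Gamma_R-1=4.7\times10^{-4}.
\end{equation}

Take $I=(20,160)$~GeV, so that $\theta=0.03563$ and $\nu=0.01134$. Let $a$ be
the pole term of (\ref{aZ}) plus \emph{any} background that is holomorphic and
of modulus at most $1$ in the half disc below $I$. (The non-pole terms of
(\ref{aZ}) are smaller than $0.1$ there.) For the state $\phi_K$ with $K=10$,
(\ref{closed}) gives $\eps<2.44\times10^{-15}$ and $c_K^2\approx0.496$. Then
(\ref{explicit}) and (\ref{bg}) with $\alpha=\pi/2$ give $D<7.0\times10^{-8}$
and $\sqrt N>0.70$. Hence
\begin{equation}
\delta<10^{-7},\qquad|\Gamma_R\tau-1|<3\times10^{-7}.
\end{equation}
This error is about three hundred times smaller than the smaller difference in
(\ref{rivals}). A normalized state of bounded mass thus has lifetime
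$1/\Gamma_R$ to an accuracy that excludes both $1/\Gamma_\rho$ and
$1/\Gamma_Z$.

For the unitary amplitude $1+a_Z$ on $I=(0,\infty)$ we can locate the ultimate
limit. Here $\nu=0.004354$, and $B_w(1+a_Z)$ is a phase times
$(m+\bar w)/(m+w)$, which has norm $1$ on $\Omega_\pi$. For $K=25$,
(\ref{mainineq}), (\ref{closed}) and (\ref{explicit}) give $N>1/2$ and
$\delta<2\times10^{-35}$. By (\ref{floorineq}), no state with $N\ge1/2$ has
$\delta<10^{-36}$.

These results have limits. They are statements of principle, since no collider
prepares the phase in (\ref{phiK}) or resolves $10^{-25}$~s. They refer to the
time observable (\ref{time}) and to the $1/e$ time. The error in (\ref{law}) is
absolute, so it allows the usual power tail at very late times and does not
control the mean of $t$. Finally, we have not shown that the exact amplitudes
of the Standard Model have the analytic properties used in the examples.
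Theorem~\ref{main}(b) shows that no exponential law of the stated accuracy can
hold for all states without them.

\section*{Appendix: Diagonal Form of the Delayed Probability}

We prove Lemma~\ref{diag}. By density it suffices to take $f$ smooth with
compact support in $I$. From
$\int_0^\infty e^{-ixt}dt=\pi\delta(x)-i\,\mathrm{P}(1/x)$ we get
\begin{equation}\label{hilbert}
\|Lf\|^2=\frac12\|f\|^2+\frac1{2\pi i}\,\mathrm P\!\!\iint
\frac{\langle f(m'),f(m)\rangle}{m-m'}\,dm\,dm' .
\end{equation}
The inverse of $u(m)$ is
$m=\frac12(m_1+m_2)+\frac12(m_2-m_1)\tanh(u/2)$, or $m=m_1+e^u$ if
$m_2=\infty$. In both cases, with $\dot m=dm/du$,
\begin{equation}\label{kernel}
\frac{\dot m(u)^{1/2}\,\dot m(u')^{1/2}}{m(u)-m(u')}
=\frac1{2\sinh\frac12(u-u')} .
\end{equation}
So (\ref{hilbert}) is a convolution form in $u$. Its Fourier multiplier is
\[
\frac12+\frac1{2\pi}\int_0^\infty\frac{\sin kx}{\sinh(x/2)}\,dx
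=\frac{1+\tanh\pi k}{2}=\lambda(k),
\]
which proves (\ref{diagL}).

Identity (\ref{kernel}) continues analytically to $u'=u_w$. Hence
\[
\int_I\frac{f(m)}{m-w}\,dm
=\dot m(u_w)^{-1/2}\int\frac{\tilde f(u)\,du}{2\sinh\frac12(u-u_w)} .
\]
We insert the Fourier representation of $\tilde f$ and use
\[
\int\frac{e^{iku}\,du}{2\sinh\frac12(u-u_w)}
=-2\pi i\,\frac{e^{iku_w}}{1+e^{2\pi k}} .
\]
To verify this, move the contour to $\Imag u=2\pi$. The integrand is multiplied
by $-e^{-2\pi k}$, and the only pole crossed is $u_w+2\pi i$, with residue
$-e^{iku_w}e^{-2\pi k}$.

We obtain (\ref{diagc}) with a prefactor of modulus $(\Gamma|du/dm|)^{1/2}$,
the derivative being taken at $w$. Since $e^{u(m)}$ is a real M\"obius map with
positive determinant, $\Imag e^{u}=|de^u/dm|\,\Imag m$. At $m=w$ this reads
$\Gamma|du/dm|=2\sin\theta$, which completes the proof.

\end{document}
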